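# Brownian limits for high-dimensional model checks: arbitrary designs and sharp sparsity thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan, Tang and Zhu proved that a transformed residual process of an $s$-sparse generalized linear model converges to Brownian motion. They assume a linear conditional mean condition on the design and $s\log p=o(n^{1/4})$. We construct a residual process with a standard Brownian limit and root-$n$ power for every sub-Gaussian design when $s\log p=o(n^{1/2})$. We prove that no test can go further, even under the linear conditional mean condition. For elliptical designs the barrier disappears: any consistent held-out estimator suffices, which for the Lasso means $s\log p=o(n)$.

## 1. Introduction

Let $(X_i,Y_i)\in\mathbb R^p\times\mathbb R$, $i\le n$, be i.i.d. We test whether $E[Y\mid X]=\mu(\beta_0^\top X)$ for a known link $\mu$ and some $s$-sparse $\beta_0$. Fix a unit vector $\alpha$, and put $U=\alpha^\top X$ and $V=\beta_0^\top X$. Let $\xi=(U,V)^\top$, except that $\xi=U$ when $\mu$ is the identity. The *linear conditional mean condition* is
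$$E[X\mid \xi]=D\xi\quad\text{for a nonrandom matrix }D.\tag{L}$$

### Previous results

Tan, Tang and Zhu [1, Theorems 3.1 and 4.1] apply the martingale transformation of [2] to the cumulative sum of residuals along $U$. They obtain a Brownian limit and root-$n$ power. They assume (L), a rank condition, smoothness and bandwidth conditions, and
$$s^4\log^4(p\vee n)=o(n),\qquad \log^5p=o(n).$$
We know of no stronger Brownian limit theorem for $p\gg n$. The closest results for other statistics are the following.

- Janková, Shah, Bühlmann and Samworth [3, Theorem 1] obtain a normal limit for one debiased linear functional of the residuals under a general design. They need at least $s\log p=o(\sqrt n)$, an auxiliary sample, a correct variance model, and a data-dependent direction with small sup norm.
- Tan, Liu, Peng and Zhu [4] give a pivotal smoothing test with the slower detection rate $n^{-1/2}h^{-1/4}$, where $h\to0$ is a bandwidth.
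- Escanciano [5] uses Neyman-orthogonal kernel moments, cross-fitting, nuisance-rate conditions and a multiplier bootstrap.
- Liu, Yang and Xu [6] obtain a non-pivotal limit using a test sample small enough that estimation error is negligible.

### New results

The table gives the range of $s\log p$ in which a Brownian limit and root-$n$ power both hold.

| Design | Previously [1] | This paper |
|---|---|---|
| Arbitrary sub-Gaussian | not covered | $o(n^{1/2})$, sharp (Theorems 1, 3) |
| Condition (L) | $o(n^{1/4})$ | $o(n^{1/2})$, sharp (Theorems 2(a), 3) |
| Elliptical | $o(n^{1/4})$ | $o(n)$ (Theorem 2(b)) |

Theorem 1 needs no rank condition, density smoothness or variance model. For linear and logistic regression it needs no sample splitting. Theorem 2(b) passes the $\sqrt n$ barrier of [3], and allows estimators slower than $n^{-1/4}$ even for nonlinear links. Theorem 3 shows that (L) alone cannot achieve this, for any test.

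Our statistics differ from that of [1]. The results are asymptotic, and we have not optimized the tuning for finite samples.

We build on several known ideas:

- components of the Cramér–von Mises statistic [7, 8];
- approximately orthogonal weights [3, 9];
- dimension reduction under elliptical symmetry [10];
- sparse mixture lower bounds, which give a $\sqrt n/\log p$ barrier for confidence intervals in linear regression [11].

## 2. Statements

### 2.1 Notation and standing assumptions

All laws may depend on $n$, but the positive constants $c,C$ do not. We write $|\cdot|$ for the Euclidean or Frobenius norm and $|\cdot|_1$ for the $\ell_1$ norm. For an array $(x_i)_{i\le n}$, put
$$\mathbb E_nx=\frac1n\sum_i x_i,\qquad \|x\|_\ell=(\mathbb E_n|x|^\ell)^{1/\ell}.$$
The subscript $[k]$ selects the first $k$ coordinates or the leading $k\times k$ block. "Whp" means with probability tending to one.

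Let $p\ge3$ and $s\ge1$. Given an estimator $\hat\beta$, put
$$\Delta=\hat\beta-\beta_0,\quad \hat V=\hat\beta^\top X,\quad \delta=\Delta^\top X,\quad r=\sqrt{\frac{s\log p}{n}},\quad \eta=\frac{s\log p}{\sqrt n}.$$
Note that $n^{-1/2}\le r\le\eta$. Under alternatives, $\beta_0$ is the vector that $\hat\beta$ estimates.

Choose a positive differentiable function $q$; we will use $q=1$ or $q=\mu'$. Put $\rho(y,v)=(y-\mu(v))/q(v)$ and $\varepsilon=\rho(Y,V)$. Write
$$E[\varepsilon\mid X]=\gamma L(X),\qquad e=\varepsilon-\gamma L,\qquad \sigma^2=E[e^2\mid X],$$
with $0\le\gamma\le1$. The null hypothesis is $\gamma=0$. We always assume:

**(S)** $\|x^\top X\|_{\psi_2}\le C|x|$ for all $x$; $U$ has a continuous distribution function $F_U$; $E\varepsilon^8+EL^8\le C$; and $E\sigma^2\ge c$.

### 2.2 The process

Let $T=F_U(U)$, and let $R_i$ be the rank of $U_i$ divided by $n$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $\max_i|R_i-T_i|=O_P(n^{-1/2})$. Put
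$$\omega_j=(j-\tfrac12)\pi,\qquad \phi_j(t)=\sqrt2\cos(\omega_jt),\qquad \psi_j(t)=\int_0^t\phi_j .$$
The $\phi_j$ form an orthonormal basis of $L^2[0,1]$.

For an integer $m\to\infty$, let $\phi=(\phi_1,\dots,\phi_m)^\top$. Then $|\phi|\le\sqrt{2m}$, and $\phi$ is $Cm^{3/2}$-Lipschitz. The map $\mathcal Sx=\sum_jx_j\psi_j$ satisfies
$$\sup_t|\mathcal Sx(t)|\le|x|,\qquad \|\mathcal Sx\|_{L^2}^2=\sum_jx_j^2/\omega_j^2.$$

Given weights $w_i\in\mathbb R^m$ and residuals $\hat\varepsilon_i$, define
$$Z=\sqrt n\,\mathbb E_nw\hat\varepsilon,\qquad \hat G=\mathbb E_nww^\top\hat\varepsilon^2,\qquad \hat\Lambda\hat\Lambda^\top=\hat G+m^{-1}I,$$
where $\hat\Lambda$ is the lower triangular Cholesky factor. Our process is
$$W_n=\mathcal S\hat\Lambda^{-1}Z\in C[0,1].$$
It takes innovations in order of frequency, whereas the martingale transformation takes them in order of $U$.

Let $B$ be standard Brownian motion. The test rejects when $\|W_n\|_{L^2}$ exceeds a fixed quantile $t_*$ of $\|B\|_{L^2}$.

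Both of our choices of weights are modifications of
$$a_i=(1+\kappa\iota_i)\phi(R_i),\qquad \kappa=m^{-1/4},\quad \iota_i=(-1)^i.$$
The small alternating term prevents the covariance from degenerating.

### 2.3 Alternatives

Put $d=\mu'/q$ and $b=q'/q$, evaluated at $V$ unless an argument is shown. Call $L$ *visible* if there are a fixed $k$, a constant $c_0>0$ and unit vectors $u=u_n\in\mathbb R^k$ such that $h=u^\top\phi_{[k]}(T)$ satisfies one of the following:

- **(V1)** $E[h\,d\,X]=0$ and $|E[hL]|\ge c_0$.
- **(V2)** $L=g+d\,X^\top\theta$, where $E[g\,d\,X]=0$, $Eg^8\le C$, $|\theta|\le C$, $|\theta|_1\le Cs$, and $|E[hg]|\ge c_0$.

We pad $u$ with zeros to a vector in $\mathbb R^m$.

To compare with [1], let $q=1$, assume (L), and let the law of $(U,V,L)$ be fixed. The local drift in [1] vanishes if $E[L\mid U]$ lies in the span of the coordinates of $E[\mu'(V)\xi\mid U]$. Otherwise, for some $k$, the vector of its first $k$ Fourier coefficients lies outside the span of theirs, and this gives (V1). So every such local alternative detected in [1] is visible.

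We say the test has *root-$n$ power* if its limiting lower power is at least $\Pi(A)$ whenever $\sqrt n\gamma\to A\in(0,\infty)$. Here $\Pi(A)$ must exceed the nominal level for every $A>0$, and tend to $1$ as $A\to\infty$.

### 2.4 Arbitrary designs

Let $\hat\varepsilon_i=\rho(Y_i,\hat V_i)$, $\hat d_i=d(\hat V_i)$ and $\lambda=m^2\sqrt{\log p/n}$. Let $\mathcal C$ be the set of arrays $w\in(\mathbb R^m)^n$ for which some array $z$ satisfies
$$\|w\|_8\le m^2,\qquad \|z\|_{4/3}\le n^{-1/4},\qquad \max_{j\le p}\big|\mathbb E_nX^{(j)}(\hat dw-z)\big|\le\lambda .$$
This set is compact and convex, and it contains $0$. Define
$$w=\operatorname*{arg\,min}_{w'\in\mathcal C}\|a-w'\|_2.\tag{1}$$

We assume the following.

**(B1)** $\hat\beta$ lies in a parameter set $\Theta$, $|\Delta|=O_P(r)$ and $|\Delta|_1=O_P(\sqrt s\,r)$.

**(B2)** There is $F=F(X,Y)\ge|d|+|b|+|b\varepsilon|$ with $EF^8\le C$ such that, whenever $\beta\in\Theta$ and $t=(\beta-\beta_0)^\top X\in[-1,1]$,
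$$|\rho(Y,V+t)-\varepsilon+(d+b\varepsilon)t|\le Ft^2,\qquad |d(V+t)-d(V)|\le F|t|.$$

**(B3)** Either $q=\mu'$, or $\hat\beta$ is independent of the sample.

**Theorem 1.** *Assume (S), (B1)–(B3) and $s\log p=o(\sqrt n)$. Let $m\to\infty$ with $m^9\eta\to0$, and use the weights (1).*

1. *Under the null, $W_n\Rightarrow B$ in $C[0,1]$.*
2. *If $L$ is visible and $\sqrt n\gamma/m^2\to\infty$, the power tends to one.*
3. *If $L$ is visible and $\sigma\le C$, the test has root-$n$ power.*

Condition (B1) is (A1) of [1]. With $q=1$ and convex $\Theta$, (B2) follows from their (A2)–(A3) by Taylor's theorem.

For linear and logistic regression we may take $q=\mu'$, and $\hat\beta$ may then depend on the sample in any way. Indeed, in the logistic case
$$\rho(y,v)=y(1+e^{-v})-(1-y)(1+e^v),$$
so (B2) holds with $F=C\exp|V|$ if $|\beta_0|\le C$. For other links, a held-out sample of size $n\sqrt\eta=o(n)$ suffices, since it only replaces $\eta$ by $\sqrt\eta$.

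The choice $m=\lceil\eta^{-1/10}\rceil$ always works. The choice $m=\lceil\log\log n\rceil$ needs no knowledge of $s$, and costs a factor $(\log\log n)^9$ in the sparsity condition.

### 2.5 Structured designs

Now take $q=1$. Let $\hat\xi$ be $\xi$ with $V$ replaced by $\hat V$. Define
$$\Psi(\vartheta)=\mathbb E_n\phi(R)\{Y-\mu(\hat V+\vartheta^\top\hat\xi)\},\qquad \hat\vartheta\in\operatorname*{arg\,min}_{|\vartheta|\le m^{-5}}|\Psi(\vartheta)|.$$
Let $\hat Q$ project onto the orthogonal complement of the columns of $\hat J=\mathbb E_n\phi(R)\mu'(\hat V)\hat\xi^\top$. Use
$$w_i=(\hat Q+\kappa\iota_iI)\phi(R_i),\qquad \hat\varepsilon_i=Y_i-\mu(\hat V_i+\hat\vartheta^\top\hat\xi_i).\tag{2}$$

**(R)** $|\beta_0|$, $\sup|\mu'|$ and $\sup|\mu''|$ are at most $C$. For large $n$, the matrix $J=E[\phi(T)\mu'(V)\xi^\top]$ has smallest singular value at least $c$.

For a fixed law of $(U,V)$, the last requirement says that the coordinates of $E[\mu'(V)\xi\mid U]$ are linearly independent. This is implied by the rank condition (A8) of [1].

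**Theorem 2.** *Assume (S) and (R), let $m\to\infty$, and use (2). Suppose that one of the following holds.*

*(a) Conditions (L) and (B1) hold and $m^9\eta\to0$. The estimator may depend on the sample in any way.*

*(b) $X$ is centered and elliptically distributed, $\hat\beta$ is independent of the sample, $|\Delta|=O_P(r)$, and $m^9r\to0$.*

*Then $W_n\Rightarrow B$ under the null. Against alternatives satisfying (V1), the test has root-$n$ power, and its power tends to one if $\sqrt n\gamma/m^2\to\infty$.*

In (b), a suitable $m$ exists whenever $s\log p=o(n)$. The proof does not use sparsity, so $r$ may be any sequence with $n^{-1/2}\le r\to0$.

### 2.6 The lower bound

**Theorem 3.** *Let $\mu$ be logistic, $q=1$ and $a_0\in(0,\frac12)$. Suppose that $p\to\infty$, $3\le s\le p^{1/2-a_0}$, $\gamma\to0$, and*
$$0<\gamma\le\frac{a_0\,s\log p}{15\,n}.$$
*There are null laws $P_v$ with $s$-sparse coefficients, and an alternative $P_*$ with $E[Y\mid X]=\mu(V)+\gamma L$ and 2-sparse $\beta_0$, with the following properties.*

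1. *For large $n$, all these laws satisfy (S), (B2), (L) and (R), and $L$ satisfies (V1).*
2. *Every test based on $n$ observations satisfies*
$$P_*(\text{reject})\le\max_vP_v(\text{reject})+o(1).$$

Suppose $\liminf s\log p/\sqrt n>0$, and take $\gamma=A/\sqrt n$ with $A$ small. Theorem 3 shows that no asymptotically valid test has root-$n$ power. So the condition $s\log p=o(\sqrt n)$ in Theorems 1 and 2(a) cannot be weakened.

## 3. A reduction

Let $\mathcal G$ be generated by $X_1,\dots,X_n$, together with $\hat\beta$ when it is independent of the sample.

**Proposition 4.** *Assume (S), $m\to\infty$ and $m^{18}=o(n)$. Let $\bar w$ be a $\mathcal G$-measurable array with $\|\bar w\|_8\le m^2$ and $\|\bar w\|_2\le\sqrt{8m}$. Put $G=\mathbb E_n\sigma^2\bar w\bar w^\top$. Suppose that*
$$|Z-\sqrt n\,\mathbb E_n\bar w\varepsilon|=(1+\sqrt n\gamma)\,o_P(m^{-1/2}),\qquad \|w\hat\varepsilon-\bar w\varepsilon\|_2=o_P(m^{-4}),\tag{P1}$$
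$$|\mathbb E_n(\bar w-a)\,\iota\sigma\phi_l(T)|=o_P(\kappa)\quad\text{for each fixed }l.\tag{P2}$$
*Then $W_n\Rightarrow B$ under the null.*

*Suppose also that, for a fixed $k$ and nonrandom unit vectors $u\in\mathbb R^k$,*
$$|\mathbb E_n(u^\top\bar w)L|\ge c\quad\text{whp}.\tag{P3}$$
*Then the power tends to one if $\sqrt n\gamma/m^2\to\infty$. If in addition $u^\top Gu\le C$ whp, the test has root-$n$ power.*

**Proof.** *Step 1: the leading blocks of $G$ dominate $m^{-1}I$.* Fix $k$. Put $f=\phi_{[k]}(T)$ and $K=E[\sigma ff^\top]$. For a unit vector $x$ and $t>0$,
$$x^\top Kx\ge t^2\Big(E\sigma-\sqrt{E\sigma^2\,P(|x^\top f|\le t)}\Big).$$
By (S) and Hölder's inequality, $E\sigma\ge c$. A nonzero combination of $\phi_1,\dots,\phi_k$ has finitely many zeros. By compactness, $\sup_{|x|=1}P(|x^\top f|\le t)\to0$ as $t\to0$. Hence $\lambda_{\min}(K)\ge c_k>0$.

Since $\mathbb E_na_{[k]}\iota\sigma f^\top=\kappa K+O_P(n^{-1/2})$, condition (P2) gives
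$$\mathbb E_n\bar w_{[k]}\iota\sigma f^\top=\kappa K+o_P(\kappa).$$
By Cauchy–Schwarz, the quadratic form of the left side at a unit vector $x$ is at most $(2k\,x^\top G_{[k]}x)^{1/2}$. As $m\kappa^2\to\infty$, it follows that
$$m\,\lambda_{\min}(G_{[k]})\to\infty\quad\text{in probability}.\tag{3}$$

In Steps 2–4 we assume $\sqrt n\gamma=O(1)$. Let $\Lambda$ be the Cholesky factor of $G+m^{-1}I$, so that $\Lambda^{-1}$ has operator norm at most $\sqrt m$. Put
$$\nu=\sqrt n\gamma\,\mathbb E_n\bar wL,\qquad S=\Lambda^{-1}\sqrt n\,\mathbb E_n\bar we.$$
Then $|\nu|=O_P(\sqrt m)$ and $E[|S|^2\mid\mathcal G]\le m$.

*Step 2: replacing $\hat\Lambda$ by $\Lambda$.* We have $\|\bar w\gamma L\|_2=O_P(m^2n^{-1/2})$, so (P1) gives $\|w\hat\varepsilon-\bar we\|_2=o_P(m^{-4})$. Since $\|\bar we\|_2=O_P(m^2)$,
$$|\hat G-\mathbb E_n\bar w\bar w^\top e^2|=o_P(m^{-2}).$$
By conditional independence,
$$E|\mathbb E_n\bar w\bar w^\top e^2-G|^2\le n^{-1}m^8E\|e\|_8^4\le Cm^8/n.$$
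Therefore $H=\Lambda^{-1}(\hat G-G)\Lambda^{-\top}$ satisfies $|H|=o_P(1/m)$.

For $0\le t\le 1$, let $I+M_t$ be the Cholesky factor of $I+tH$. Since $M_t$ is triangular,
$$\sqrt2|M_t|\le|M_t+M_t^\top|\le|H|+|M_t|^2.$$
If $0<|H|\le\frac14$, this excludes $|M_t|=|H|$. Continuity in $t$ and $M_0=0$ then give $|M_1|\le|H|$.

Now $\hat\Lambda=\Lambda(I+M_1)$ and $|\Lambda^{-1}Z|=O_P(m)$. With (P1), this yields
$$|\hat\Lambda^{-1}Z-S-\Lambda^{-1}\nu|=o_P(1).\tag{4}$$

*Step 3: Gaussian approximation.* Given $\mathcal G$, the vector $S$ is a sum of independent centered vectors. The sum $\tau_3$ of their third absolute moments satisfies
$$E\tau_3\le m^{3/2}n^{-1/2}m^6E\|e\|_8^3.$$
Thus $m\tau_3=o_P(1)$.

Convolving a 1-Lipschitz function on $\mathbb R^m$ with $N(0,t^2I)$ changes it by at most $t\sqrt m$. The result has third directional derivatives bounded by $C/t^2$. Replace each $e_i$ in turn by a $N(0,\sigma_i^2)$ variable, as in Lindeberg's method. This shows that the conditional 1-Wasserstein distance from $S$ to $N'\sim N(0,\Lambda^{-1}G\Lambda^{-\top})$ is at most
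$$\inf_{t>0}\big(2t\sqrt m+C\tau_3/t^2\big)\le C(m\tau_3)^{1/3}=o_P(1).$$

*Step 4: the limit is Brownian.* Given $\mathcal G$, let $N''\sim N(0,m^{-1}\Lambda^{-1}\Lambda^{-\top})$ be independent of $N'$. Then $N=N'+N''$ is standard normal. By the Itô–Nisio theorem [12], the series $\sum_jN_j\psi_j$ with i.i.d. standard normal coefficients converges to a Brownian motion in $C[0,1]$, almost surely and in mean. So it suffices to show that $\mathcal SN''\to0$.

For fixed $k$, triangularity and (3) give
$$E[|N''_{[k]}|^2\mid\mathcal G]=m^{-1}\operatorname{tr}(G_{[k]}+m^{-1}I)^{-1}=o_P(1).$$
For the remaining coordinates, Jensen's inequality gives
$$E\Big[\sup_t\Big|\sum_{k<j\le m}N''_j\psi_j(t)\Big|\ \Big|\ \mathcal G\Big]\le E\sup_t\Big|\sum_{k<j\le m}N_j\psi_j(t)\Big|.$$
The right side tends to zero as $k\to\infty$, uniformly in $m$.

Together with (4), this proves that the conditional law of $W_n-\mathcal S\Lambda^{-1}\nu$ given $\mathcal G$ converges in probability to the law of $B$, in the bounded Lipschitz metric. Under the null, $\nu=0$.

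*Step 5: power.* Let $M$ be invertible and lower triangular. Then $M^\top u$ is supported on the first $k$ coordinates, and $u^\top x=(M^\top u)^\top M^{-1}x$. Hence
$$\pi k\,\|\mathcal SM^{-1}x\|_{L^2}\ge|(M^{-1}x)_{[k]}|\ge\frac{|u^\top x|}{|M^\top u|}.\tag{5}$$

Suppose $\sqrt n\gamma/m^2\to\infty$. By (P1) and (P3),
$$|u^\top Z|\ge(c-o_P(1))\sqrt n\gamma-O_P(m^2),\qquad |\hat\Lambda^\top u|=O_P(m^2).$$
So (5) gives $\|W_n\|_{L^2}\to\infty$ in probability.

Suppose instead that $\sqrt n\gamma\to A$ and $u^\top Gu\le C$ whp. By (5), whp some $j\le k$ has $|(\Lambda^{-1}\nu)_j|\ge c_1A$, where $c_1$ does not depend on $A$. The variable $\|B+\mathcal Sx\|^2_{L^2}$ is distributed as $\sum_j(N_j+x_j)^2/\omega_j^2$. Its upper tail probabilities increase strictly in each $|x_j|$. Step 4 therefore gives root-$n$ power with
$$\Pi(A)=\min_{j\le k}P(\|B+c_1A\psi_j\|_{L^2}>t_*).\qquad\square$$

## 4. Proof of Theorem 1

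We use Nemirovski's inequality [13, Lemma 14.24]. For independent vectors $y_i\in\mathbb R^p$,
$$E\max_j\big|\mathbb E_n(y^{(j)}-Ey^{(j)})\big|^2\le\frac{C\log p}{n}\,E\max_j\|y^{(j)}\|_2^2.\tag{6}$$

**Lemma 5.** *Let $X$ be sub-Gaussian as in (S), and assume (B1) and $\eta=O(1)$. Then*
$$\|\delta\|_4=O_P(r),\qquad E\max_j\|X^{(j)}\|_4^4\le C.$$

**Proof.** Since $|EX|\le C$, we may assume that $X$ is centered. The design matrix $\mathbf X$ is then a sub-Gaussian vector in $\mathbb R^{np}$. For a set $K\subset\mathbb R^p$ of Euclidean radius $r_K$,
$$n^{1/4}\sup_{x\in K}\|x^\top X\|_4=\sup\Big\{v^\top\mathbf Xx:\ x\in K,\ \sum_i|v_i|^{4/3}\le1\Big\}.$$

Talagrand's comparison inequality [14, §8.6] bounds the $L^4$ norm of this supremum by a constant times its expectation for a standard Gaussian matrix. Chevet's inequality [14, §8.7] bounds that expectation by a constant times the sum, over the two index sets, of the radius of one times the Gaussian width of the other. The resulting bound is
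$$C\Big(r_Kn^{1/4}+E\sup_{x\in K}|x^\top N|\Big),\qquad N\sim N(0,I_p).$$

For $K=\{|x|\le r,\ |x|_1\le\sqrt s\,r\}$, the last term is at most $Cr\sqrt{s\log p}\le Crn^{1/4}$. Scaling $K$ gives the first claim. Taking $K$ to be the coordinate vectors gives the second. $\square$

Lemma 5 has two consequences. First, if the pairs $(X_i,\zeta_i)$ are independent and $E\zeta_i^4\le C$, then (6) gives
$$E\max_j\big|\mathbb E_n\big(X^{(j)}\zeta-E[X^{(j)}\zeta]\big)\big|^2\le C\log p/n.\tag{7}$$
Second, $\max_i|\delta_i|\le n^{1/4}\|\delta\|_4=O_P(\sqrt\eta)\to0$. So whp (B2) applies at every observation with $t=\delta_i$.

The next lemma shows that the program (1) removes the nuisance directions and preserves the directions orthogonal to them. It does not require $w$ to converge.

**Lemma 6.** *Under the assumptions of Theorem 1, the weights (1) have the following properties.*

*(i) For every unit vector $u$, $\mathbb E_n[u^\top(a-w)\,u^\top w]\ge0$. In particular, $\|u^\top w\|_2\le\|u^\top a\|_2$.*

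*(ii) Let $g_i$ be a real function of $X_i$, with $Eg_i^8\le C$ and $\max_j|\sum_iE[g_id_iX_i^{(j)}]|\le C$. Then $|\mathbb E_n(a-w)g|=O_P(1/m)$.*

*(iii) Whp, for all $\theta\in\mathbb R^p$,*
$$|\mathbb E_nw\,d\,X^\top\theta|\le\lambda|\theta|_1+2n^{-1/4}\|X^\top\theta\|_4.$$

**Proof.** Since $w$ is the projection of $a$ onto a convex set,
$$\mathbb E_n(a-w)^\top(w'-w)\le0\quad\text{for all }w'\in\mathcal C.\tag{8}$$

(i) The array $w'=(I-uu^\top)w$ belongs to $\mathcal C$. Substitute it in (8).

(ii) Put
$$\Gamma=\max\Big\{m^{-2}\|g\|_8,\ \ n^{1/4}\|(\hat d-d)g\|_{4/3},\ \ \lambda^{-1}\max_j|\mathbb E_nX^{(j)}dg|\Big\}.$$
The first entry is $O_P(m^{-2})$, and so is the third by (7). The second is whp at most $n^{1/4}\|F\|_4\|\delta\|_4\|g\|_4=O_P(\sqrt\eta)$. Thus $\Gamma=O_P(m^{-2})$.

We may assume $\Gamma>0$. For any unit $u$, the array $w'=ug/\Gamma$ lies in $\mathcal C$, with $z=u(\hat d-d)g/\Gamma$. By (8),
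$$|\mathbb E_n(a-w)g|\le\Gamma\,\mathbb E_n(a-w)^\top w\le\Gamma\|a\|_2^2/4\le2m\Gamma.$$

(iii) Write $dw=(\hat dw-z)+z+(d-\hat d)w$, and apply Hölder's inequality to each term. For the last term, whp
$$\|(d-\hat d)w\|_{4/3}\le m^2\|F\|_4\|\delta\|_4=o_P(n^{-1/4}).\qquad\square$$

We now apply Proposition 4 with $\bar w=w$. This array is $\mathcal G$-measurable by (B3), because $\hat d\equiv1$ when $q=\mu'$. Lemma 6(i) gives $\|w\|_2\le\|a\|_2\le\sqrt{8m}$. Also $m^{18}=o(n)$, since $\eta\ge n^{-1/2}$.

**Condition (P1).** By (B2), whp
$$\hat\varepsilon-\varepsilon=-d\delta-be\delta-\gamma bL\delta+\mathrm{rem},\qquad|\mathrm{rem}|\le F\delta^2.$$
Lemma 6(iii) and Hölder's inequality give
$$\begin{aligned}
\sqrt n\,|\mathbb E_nwd\delta|&=O_P(m^2\eta+\sqrt\eta),\\
\sqrt n\,|\mathbb E_nw\,\mathrm{rem}|&\le\sqrt n\,m^2\|F\|_4\|\delta\|_4^2=O_P(m^2\eta),\\
\sqrt n\gamma\,|\mathbb E_nwbL\delta|&=\sqrt n\gamma\,O_P(m^2r).
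\end{aligned}$$

For the remaining term, the vectors $X_i^{(j)}w_ib_ie_i$ are independent and centered given $\mathcal G$. Moreover $E(be)^8\le C$ and
$$\|X^{(j)}wbe\|_2\le m^2\|X^{(j)}\|_4\|be\|_8.$$
Apply (6) conditionally to each of the $m$ coordinates and use Lemma 5. This gives
$$\sqrt n\,|\mathbb E_nwbe\delta|\le|\Delta|_1\,O_P(m^{5/2}\sqrt{\log p})=O_P(m^{5/2}\eta).$$

Finally, whp $\|w(\hat\varepsilon-\varepsilon)\|_2\le3m^2\|F\|_8\|\delta\|_4=O_P(m^2r)$. Since $m^9\eta\to0$, (P1) follows.

**Condition (P2).** Apply Lemma 6(ii) with $g_i=\iota_i\sigma_i\phi_l(T_i)$. The expectations $E[g_id_iX_i^{(j)}]$ cancel in pairs, and $1/m=o(\kappa)$.

**Condition (P3).** We have $\|u^\top a\|_2\le\sqrt{8k}$ and $\|u^\top a-h\|_2=o_P(1)$.

Under (V1), Lemma 6(i), and Lemma 6(ii) with $g=h$, give
$$\|u^\top(a-w)\|_2^2\le\mathbb E_n[u^\top a\ u^\top(a-w)]=\mathbb E_n[h\,u^\top(a-w)]+o_P(1)=o_P(1).$$
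Hence $\mathbb E_n(u^\top w)L=E[hL]+o_P(1)$.

Under (V2), Lemma 6(ii) gives $\mathbb E_n(u^\top w)g=E[hg]+o_P(1)$. Lemma 6(iii) gives $|\mathbb E_nw\,d\,X^\top\theta|=O_P(m^2\eta+n^{-1/4})=o_P(1)$.

So (P3) holds in both cases. If $\sigma\le C$, then $u^\top Gu\le C^2\|u^\top a\|_2^2\le8kC^2$. Theorem 1 follows. $\square$

## 5. Proof of Theorem 2

We show that an adjustment of $\hat V$ with at most two parameters absorbs the estimation error, as far as functions of $U$ can detect it. Under (L) this is true to first order. Under ellipticity it is exact.

In both cases $m^9r\to0$, so $m^{18}=o(n)$. Also $\|\delta\|_2=O_P(r)$, by Lemma 5 in case (a) and by independence in case (b). Bessel's inequality and (R) give
$$c|\vartheta|\le|J\vartheta|\le C\big(E(\vartheta^\top\xi)^2\big)^{1/2}.\tag{9}$$

**Lemma 7.** *There is $\vartheta^*=O_P(r)$ such that $V^*=\hat V+\vartheta^{*\top}\hat\xi$ satisfies*
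$$\sqrt n\,\big|\mathbb E_n\chi\,\phi(R)\{\mu(V^*)-\mu(V)\}\big|=o_P(m^{-1/2})$$
*for both $\chi\equiv1$ and $\chi=\iota$.*

**Proof in case (a).** Take $\vartheta^*=-D^\top\Delta$. By (9) and Jensen's inequality, $|D^\top x|\le C|x|$ for all $x$. So $\vartheta^*=O_P(r)$.

The vector $\tilde X=X-E[X\mid\xi]$ is sub-Gaussian, and
$$\mu(V^*)-\mu(V)=\mu'(V)\tilde X^\top\Delta+O\big(|\vartheta^*||\delta|+(V^*-V)^2\big).$$
The remainder contributes $O_P(\sqrt{mn}\,r^2)=O_P(\sqrt m\,\eta)$. In the main term, replacing $R$ by $T$ costs $O_P(m^{3/2}r)$.

Now $E[\phi(T)\mu'(V)\tilde X^\top]=0$. So (7), applied to $\tilde X$, bounds what remains by $|\Delta|_1O_P(\sqrt{m\log p})=O_P(\sqrt m\,\eta)$.

**Proof in case (b).** Condition on $\hat\beta$. It suffices to find $\vartheta^*=O_P(r)$, depending only on $\hat\beta$, such that
$$E[\mu(V^*)-\mu(V)\mid U]=0.\tag{10}$$
Indeed, the summands are then independent and centered given $U_1,\dots,U_n$. The normalized sum has conditional second moment at most $Cm\,E(V^*-V)^2=O_P(mr^2)$.

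If $\mu$ is the identity, then $E[\delta\mid U]$ is a multiple of $U$ by ellipticity. Take $\vartheta^*U=-E[\delta\mid U]$; then $\vartheta^*=O_P(r)$ by (9).

Otherwise use the inner product $\langle x,y\rangle=E[x^\top X\,y^\top X]$, with norm $|\cdot|_\Sigma$. Decompose orthogonally
$$\beta_0=t_0\alpha+\beta_0^\perp,\qquad \hat\beta=\hat t\alpha+\hat\beta^\perp.$$
By (9), $|\alpha|_\Sigma\ge c$ and $|\beta_0^\perp|_\Sigma\ge c$. Hence
$$\hat t-t_0=O_P(r),\qquad \varrho:=|\beta_0^\perp|_\Sigma/|\hat\beta^\perp|_\Sigma=1+O_P(r).$$

Take $\vartheta^*=(t_0-\varrho\hat t,\ \varrho-1)^\top$. Then $V^*=(t_0\alpha+\varrho\hat\beta^\perp)^\top X$, so $(U,V^*)$ and $(U,V)$ have the same covariance matrix. Two linear images of a centered elliptical vector with the same covariance have the same law. This proves (10). $\square$

Let $Q$ project onto the orthogonal complement of the columns of $J$. We apply Proposition 4 with
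$$\bar w_i=(Q+\kappa\iota_iI)\phi(R_i).$$
This array is $\mathcal G$-measurable, and $|\bar w_i|\le\sqrt{8m}$.

**Condition (P1).** Whp $|\vartheta^*|\le m^{-5}$. By the mean value theorem,
$$\hat\varepsilon_i=Y_i-\mu(V_i^*)-\tilde\mu_i'\,\hat\xi_i^\top(\hat\vartheta-\vartheta^*),\tag{11}$$
where $|\tilde\mu_i'-\mu'(V_i)|\le C(|\delta_i|+m^{-5}|\hat\xi_i|)$.

Put $J_\chi=\mathbb E_n\chi\,\phi(R)\tilde\mu'\hat\xi^\top$. In $J_\chi$ and $\hat J$, replacing $R$ by $T$ costs $O_P(m^{3/2}n^{-1/2})$. Replacing the fitted quantities by $\mu'(V)\xi$ costs $O_P(\sqrt m(r+m^{-5}))$ in $J_\chi$ and $O_P(\sqrt m\,r)$ in $\hat J$. The remaining sampling error is $O_P(\sqrt{m/n})$. Therefore
$$|J_1-J|+|J_\iota|=O_P(m^{-9/2}),\qquad |\hat J-J|=O_P(m^{3/2}r).$$
By (R), it follows that $|\hat Q-Q|=O_P(m^{3/2}r)$.

Write $A_n=1+\sqrt n\gamma$. Then $\sqrt n|\mathbb E_n\phi(R)\varepsilon|=O_P(\sqrt mA_n)$. By Lemma 7, the same bound holds for $\sqrt n|\Psi(\vartheta^*)|$. We also have, whp,
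$$|\Psi(\hat\vartheta)|\le|\Psi(\vartheta^*)|,\qquad \Psi(\hat\vartheta)-\Psi(\vartheta^*)=-J_1(\hat\vartheta-\vartheta^*).$$
So (R) gives $\sqrt n|\hat\vartheta-\vartheta^*|=O_P(\sqrt mA_n)$.

Now (11), Lemma 7 and $\hat Q\hat J=0$ yield
$$\begin{aligned}
Z-\sqrt n\,\mathbb E_n\bar w\varepsilon={}&(\hat Q-Q)\sqrt n\,\mathbb E_n\phi(R)\varepsilon\\
&-\{\hat Q(J_1-\hat J)+\kappa J_\iota\}\sqrt n(\hat\vartheta-\vartheta^*)+o_P(m^{-1/2}).
\end{aligned}$$
The first two terms are $O_P(m^2rA_n)$ and $O_P(m^{-4}A_n)$. Moreover,
$$\|w\hat\varepsilon-\bar w\varepsilon\|_2\le\sqrt{8m}\,\|\hat\varepsilon-\varepsilon\|_2+\sqrt{2m}\,|\hat Q-Q|\,\|\varepsilon\|_2=O_P(m^{-9/2}).$$
This proves (P1).

**Condition (P2).** We have $\bar w-a=(Q-I)\phi(R)$, and $|\mathbb E_n\iota\phi(R)\sigma\phi_l(T)|=O_P(m^{3/2}n^{-1/2})$.

**Condition (P3).** Under (V1), $u^\top J=0$. Hence $Qu=u$ and $u^\top\bar w=u^\top a$. It follows that $\mathbb E_n(u^\top\bar w)L=E[hL]+o_P(1)$, and that $u^\top Gu\le8k\,\mathbb E_n\sigma^2\le C$ whp. Theorem 2 follows. $\square$

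## 6. Proof of Theorem 3

Under the alternative, one covariate is observed with a small heteroscedastic measurement error. Under each null, that error is a sparse linear combination of the other covariates, so the logistic model is correct.

**Construction.** Put $\tau(t)^2=(1+\mu(t))/2\in[\frac12,1]$. Let $U,N_0,N_1\sim N(0,1)$ and $\zeta\sim N(0,I_{p-2})$ be independent. Given these variables, let $Y$ be Bernoulli with mean $\mu(U+N_0)$. Under $P_*$, set
$$X=\big(U,\ \ N_0-\sqrt\gamma\,\tau(U)N_1,\ \ \tau(U)\zeta\big),\qquad\beta_0=(1,1,0,\dots,0).$$

For a unit vector $v\in\mathbb R^{p-2}$, define $P_v$ by replacing $N_1$ with $v^\top\zeta$. Under $P_v$ we have $U+N_0=(1,1,\sqrt\gamma\,v)^\top X$, so $P_v$ is a null law. Let $\alpha$ be the first coordinate vector.

**Part 1.** Given $U$, the other coordinates of $X$ are centered Gaussian with covariance eigenvalues in $[c,C]$. Conditions (S) and (B2) follow, the moment bound on $L$ coming from the expansion below. Under every one of these laws,
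$$E[X\mid U,V]=(U,V-U,0,\dots,0),$$
which is (L).

Under $P_*$, put $t^2=\gamma\tau(U)^2$. Given $X$, the variable $N_0-X^{(2)}$ is normal with mean $-t^2X^{(2)}/(1+t^2)$ and variance $t^2/(1+t^2)$. Taylor's theorem gives $E[Y\mid X]=\mu(V)+\gamma L$, where
$$L=\tau(U)^2\big\{\tfrac12\mu''(V)-X^{(2)}\mu'(V)\big\}+O\big(\sqrt\gamma\,(1+|X^{(2)}|^3)\big).$$

Let $\bar\mu(x)=E\mu(x+N_0)$. As $\gamma\to0$, Gaussian integration by parts gives the $L^2$ limits
$$\begin{aligned}
E[\mu'(V)U\mid U]&\to U\bar\mu'(U),\\
E[\mu'(V)X^{(2)}\mid U]&\to\bar\mu''(U),\\
E[L\mid U]&\to-\tfrac12\tau(U)^2\bar\mu''(U).
\end{aligned}$$

These three limits are linearly independent. The first two are odd and nonzero, and they are not proportional because $|\bar\mu''|\le\bar\mu'$. The third has the nonzero even part $-\frac14(\mu-\frac12)\bar\mu''$.

Hence, for some fixed $k$ and all small $\gamma$, the $k\times3$ matrix of Fourier coefficients of the three conditional expectations has smallest singular value at least $c$. This gives (R). Let $u$ be the normalized component of the third column orthogonal to the first two. Together with (L), this gives (V1).

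Under $P_v$, the vector $E[\mu'(V)\xi\mid U]$ equals $(U\bar\mu'(U),\,U\bar\mu'(U)+\bar\mu''(U))^\top$. So (R) holds there too.

**Part 2.** An observation is equivalent to $(O,\zeta)$, where $O=(U,X^{(2)},Y)$. Under $P_*$, the variables $O$ and $\zeta$ are independent. Let $f(o\mid x)$ be the density of $O$ given $N_1=x$, and let $f(o)$ be its marginal density. Then
$$\frac{dP_v}{dP_*}=\ell(O,v^\top\zeta),\qquad \ell(o,x)=\frac{f(o\mid x)}{f(o)}.$$

We first bound $E\ell^2$. Given $U$, changing $x'$ to $x$ shifts the Gaussian mean of $X^{(2)}$ by $-y$ and the log-odds of $Y$ by $y$, where $y=\sqrt\gamma\,\tau(U)(x-x')$. In the integral $\int f(o\mid x)^2/f(o\mid x')\,do$, the Gaussian factor contributes $e^{y^2}$. The Bernoulli factor is the exponential of a second difference of $\log(1+e^t)$ with step $y$, so it is at most $e^{y^2/4}$.

Let $x,x'$ be independent standard normals. Jensen's inequality gives $1/f(o)\le E[1/f(o\mid x')]$. So for $\gamma\le\frac1{10}$,
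$$E_{P_*}\ell(O,v^\top\zeta)^2\le E\exp\{\tfrac54\gamma(x-x')^2\}=(1-5\gamma)^{-1/2}\le1+5\gamma.$$

Expand $\ell(o,\cdot)$ in orthonormal Hermite polynomials, with coefficients $\ell_j(o)$ and $\ell_0=1$. If $v^\top v'\in[0,1]$, then
$$E_{P_*}\Big[\frac{dP_v}{dP_*}\frac{dP_{v'}}{dP_*}\Big]=1+\sum_{j\ge1}(v^\top v')^jE\ell_j(O)^2\le1+5\gamma\,v^\top v'.\tag{12}$$

Put $s'=s-2\ge s/3$, and take $s'$ disjoint blocks of $M=\lfloor(p-2)/s'\rfloor$ coordinates. Draw $v$ by choosing one coordinate uniformly from each block and giving it the value $1/\sqrt{s'}$. For two independent draws, $s'v^\top v'$ is binomial with parameters $(s',1/M)$.

Let $\bar P$ be the resulting mixture of the laws $P_v^{\otimes n}$. By (12),
$$1+\chi^2(\bar P,P_*^{\otimes n})\le Ee^{5n\gamma\,v^\top v'}\le\exp\Big(\frac{s'}{M}\,e^{5n\gamma/s'}\Big).$$
The hypotheses give $5n\gamma/s'\le a_0\log p$ and $s'/M\le Cp^{-2a_0}$. So the right side is at most $\exp(Cp^{-a_0})\to1$. The total variation distance between $\bar P$ and $P_*^{\otimes n}$ therefore tends to zero, which proves part 2. $\square$

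## References

1. F. Tan, S. Tang and L. Zhu. Asymptotic distribution-free tests for ultra-high dimensional parametric regressions via projected empirical processes and $p$-value combination. arXiv:2601.00541, 2026.
2. W. Stute, S. Thies and L.-X. Zhu. Model checks for regression: an innovation process approach. *Ann. Statist.* 26 (1998), 1916–1934.
3. J. Janková, R. D. Shah, P. Bühlmann and R. J. Samworth. Goodness-of-fit testing in high-dimensional generalized linear models. *J. R. Stat. Soc. B* 82 (2020). Theorem numbering follows arXiv:1908.03606.
4. F. Tan, J. Liu, H. Peng and L. Zhu. A two-step projection-based goodness-of-fit test for ultra-high dimensional sparse regressions. arXiv:2412.10721.
5. J. C. Escanciano. Locally robust kernel specification tests for conditional moment restrictions. arXiv:2607.24382, 2026. Our description is based on its abstract and keywords.
6. X. Liu, Y. Yang and W. Xu. SPARK: a general goodness-of-fit assessment via residual projection. arXiv:2609.37705, 2026.
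7. D. Schoenfeld. Tests based on linear combinations of the orthogonal components of the Cramér–von Mises statistic when parameters are estimated. *Ann. Statist.* 8 (1980), 1017–1022.
8. W. Stute. Nonparametric model checks for regression. *Ann. Statist.* 25 (1997), 613–641.
9. A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15 (2014).
10. K.-C. Li and N. Duan. Regression analysis under link violation. *Ann. Statist.* 17 (1989).
11. T. T. Cai and Z. Guo. Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45 (2017).
12. K. Itô and M. Nisio. On the convergence of sums of independent Banach space valued random variables. *Osaka J. Math.* 5 (1968).
13. P. Bühlmann and S. van de Geer. *Statistics for High-Dimensional Data.* Springer, 2011.
14. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
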